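\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref,url}

\newcommand{\nx}{{\bigcirc}}
\newcommand{\U}{\mathbin{\mathsf{U}}}
\newcommand{\ITL}{\mathsf{ITL}}
\newcommand{\Lb}{\mathcal{L}_{\Box}}
\newcommand{\Ld}{\mathcal{L}_{\Diamond\Box}}
\newcommand{\Lu}{\mathcal{L}_{\mathsf{U}}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\edge}{\rightsquigarrow}
\newcommand{\peq}{\preccurlyeq}
\DeclareMathOperator{\Cl}{\mathit{Cl}}
\DeclareMathOperator{\up}{\mathit{up}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}


\title{On topological completeness of intuitionistic temporal logic with `henceforth'}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
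We prove that the intuitionistic temporal calculus $\ITL_\Box$ with `next' and `henceforth' is complete for dynamical systems, which answers a question of Boudou, Di\'eguez, Fern\'andez-Duque, Kremer and Romero. The calculus is even strongly complete for a single continuous self-map of the Cantor space, and one infinitary rule makes it strongly complete for global consequence. We also axiomatize the logic of dynamical systems with both `henceforth' and `eventually': the usual fixed-point postulates are complete once the language contains a vector form of `until'. Without new connectives, no finite set of sound rules suffices. Our starting point is to treat `henceforth' as a topological common knowledge operator.\\\\
\textit{Keywords:} intuitionistic temporal logic, dynamical systems, topological semantics, strong completeness, infinitary derivations, fixed-point algebras, Cantor space
\end{abstract}

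\section{Introduction}
\label{s1}
The logic $\ITL_\Box$ \cite{BDFR,BDFK} adds the usual postulates of linear temporal logic for the connectives $\nx$ (`next') and $\Box$ (`henceforth') to intuitionistic propositional logic. Its formulas speak about a dynamical system, i.e.\ a topological space $X$ with a continuous mapping $S\colon X\to X$. Each formula $\varphi$ denotes an open set. The formula $\nx\varphi$ denotes the preimage of this set under $S$, and $\Box\varphi$ denotes its largest open $S$-invariant subset. A larger logic $\ITL_{\Diamond\Box}$ also has the connective $\Diamond$ (`eventually'), where $\Diamond\varphi$ holds at the points whose orbits meet $\varphi$.

These logics are intuitionistic counterparts of dynamic topological logic \cite{KM05}, which is not finitely axiomatizable \cite{FD14}. In the absence of $\Box$, the intuitionistic logic of dynamical systems is decidable \cite{FD18} and has a natural complete calculus \cite{BDF22}. The authors of \cite{BDF22} leave out `henceforth', in part because they have no suitable notion of quasimodel for it. A complete calculus with $\Box$ and co-implication is known for Kripke semantics, given by posets with a monotone mapping \cite{FMZ24}. However, Kripke models validate the formula
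\begin{equation}
\Box(p\vee q)\wedge\Box(\nx q\to q)\to\Box p\vee q,\label{BI}
\end{equation}
which fails in some dynamical systems \cite{BDFR,BDFK}. Whether $\ITL_\Box$ and $\ITL_{\Diamond\Box}$ are complete for dynamical systems was asked in \cite[Question 1]{BDFR} and again in \cite[Question 1(a)]{BDFK}.

In this article we solve the axiomatization problem for this semantics. We prove that $\ITL_\Box$ is complete. Moreover, it is strongly complete for local consequence in a single model on the Cantor space, and global consequence corresponds to derivability with one infinitary rule. For the language with $\Diamond$, we obtain a complete calculus by adding a vector form of `until' with its fixed-point axiom and induction rule. As a complement, we show that finitely many sound axioms and rules in the language of $\ITL_{\Diamond\Box}$ cannot replace this extension. We do not consider Kremer's weak interpretation of `henceforth', which is also discussed in \cite{BDFK}.

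Our approach comes from Shamkanov's study of the logic of common knowledge \cite{Sha21}. There, common knowledge is the interior operator of an intersection of topologies. An algebra has a topological representation exactly when it is \emph{standard}, i.e.\ when its greatest fixed points admit coinduction along infinite sequences, and not only along constant ones. The connective $\Box$ is also an interior operator \cite{BDFR}: it belongs to the intersection of the given topology with the topology of all $S$-invariant sets. Thus completeness of $\ITL_\Box$ amounts to standardness of its Lindenbaum-Tarski algebra. In \cite{Sha21}, the corresponding fact follows from Kripke completeness, which fails here because of (\ref{BI}). Instead, we reduce the problem to accessibility in a finite directed graph. Heights in this graph are bounded, and so the only sequences we need are periodic. For such sequences, the ordinary induction axiom is enough.

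Two other debts should be mentioned. The role of infinite sequences as an obstacle to completing fixed-point algebras was observed by Santocanale \cite{San08}. Our finite graphs and their spaces of paths are a variant of the quasimodels and limit models of Fern\'andez-Duque \cite{FD09,FD18}, also used in \cite{BDF22}. What we add to that technique is a condition for $\Box$ and its derivation from the axioms.

\section{Finitary and infinitary calculi}
\label{s2}
This section introduces the languages, the calculi and the derivability relations used below.

Formulas of the language $\Lb$ are formed from countably many propositional variables and $\bot$ by means of $\wedge$, $\vee$, $\to$, $\nx$ and $\Box$. The symbols $\neg$, $\top$ and $\leftrightarrow$ are the usual abbreviations. The calculus $\ITL_\Box$ of \cite{BDFK} is as follows.\medskip

\textit{Axiom schemas:}
\begin{itemize}
\item[(i)] the theorems of intuitionistic propositional logic;
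\item[(ii)] $\neg\nx\bot$;
\item[(iii)] $\nx(\varphi\wedge\psi)\leftrightarrow\nx\varphi\wedge\nx\psi$;
\item[(iv)] $\nx(\varphi\vee\psi)\leftrightarrow\nx\varphi\vee\nx\psi$;
\item[(v)] $\nx(\varphi\to\psi)\to(\nx\varphi\to\nx\psi)$;
\item[(vi)] $\Box(\varphi\to\psi)\to(\Box\varphi\to\Box\psi)$;
\item[(vii)] $\Box\varphi\to\varphi$;
\item[(viii)] $\Box\varphi\to\nx\Box\varphi$;
\item[(ix)] $\Box(\varphi\to\nx\varphi)\to(\varphi\to\Box\varphi)$.
\end{itemize}

\textit{Inference rules:}
\[
\mathsf{mp}\;\frac{\varphi\qquad\varphi\to\psi}{\psi},\qquad
\mathsf{nec}_{\circ}\;\frac{\varphi}{\nx\varphi},\qquad
\mathsf{nec}_{\Box}\;\frac{\varphi}{\Box\varphi}.
\]

The language $\Lu$ has one more formation rule. If $R=\{1,\dotsc,n\}$, $\alpha=(\alpha_{rs})_{r,s\in R}$ is a matrix of formulas, $\beta=(\beta_r)_{r\in R}$ is a vector of formulas and $r\in R$, then $(\alpha\U\beta)_r$ is a formula. We call it an \emph{eventuality}, and we freely use other finite non-empty sets of indices. One may think of an automaton with the set of states $R$ that can pass from $r$ to $s$ when $\alpha_{rs}$ holds and can stop in $r$ when $\beta_r$ holds. The eventuality says that the automaton started in $r$ can stop. In classical temporal logic, these are the automaton connectives with finite acceptance of Vardi and Wolper \cite{VW94}. For $n=1$, we get the ordinary `until'. We put $\Diamond\varphi:=\top\U\varphi$ and denote the extension of $\Lb$ with $\Diamond$ by $\Ld$. Thus $\Lb\subset\Ld\subset\Lu$.

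The calculus $\ITL_{\mathsf U}$ consists of the above schemas and rules, taken in $\Lu$, together with the schema
\begin{itemize}
\item[(x)] $\beta_r\vee\bigvee_{s\in R}(\alpha_{rs}\wedge\nx(\alpha\U\beta)_s)\to(\alpha\U\beta)_r$
\end{itemize}
and the rule
\[
\mathsf{ind}\;\frac{\beta_r\vee\bigvee_{s\in R}(\alpha_{rs}\wedge\nx\psi_s)\to\psi_r\quad\text{for all $r\in R$}}{(\alpha\U\beta)_{r_0}\to\psi_{r_0}}\qquad(r_0\in R).
\]

Following \cite{Sha21}, we define three derivability relations for the language $\Lb$. We write $\Gamma\vdash_l\varphi$ if $\ITL_\Box\vdash\bigwedge\Gamma_0\to\varphi$ for some finite $\Gamma_0\subseteq\Gamma$. We write $\Delta\vdash_g\varphi$ if $\varphi$ belongs to the least set of formulas that contains $\Delta$ and the axioms of $\ITL_\Box$ and is closed under the rules of $\ITL_\Box$ and the infinitary rule
\[
\omega\;\frac{\varphi_0\to\psi\wedge\nx\varphi_1\qquad\varphi_1\to\psi\wedge\nx\varphi_2\qquad\varphi_2\to\psi\wedge\nx\varphi_3\qquad\dotsc}{\varphi_0\to\Box\psi}.
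\]
Lastly, $\Delta;\Gamma\vdash\varphi$ means that $\Delta\vdash_g\bigwedge\Gamma_0\to\varphi$ for some finite $\Gamma_0\subseteq\Gamma$.

\section{Temporal algebras and dynamical systems}
\label{s3}
In this section we describe the algebraic and topological models of the calculi and recall how an algebra gives rise to a dynamical system.

A \emph{temporal algebra} is a Heyting algebra $A$ with a bounded lattice endomorphism $\nx$ and a unary operation $\Box$ such that, for all $a,d\in A$,
\begin{equation}
\Box d\leqslant d\wedge\nx\Box d,\qquad\qquad a\leqslant d\wedge\nx a\;\Longrightarrow\;a\leqslant\Box d.\label{gfp}
\end{equation}
The greatest post-fixed point of a monotone mapping is a fixed point, so $\Box d=d\wedge\nx\Box d$.

A temporal algebra is \emph{standard} if $a_0\leqslant\Box d$ whenever a sequence $(a_j)_{j\in\mathbb N}$ satisfies $a_j\leqslant d\wedge\nx a_{j+1}$ for all $j$. It is \emph{regular} if, for any finite non-empty set $R$, any $a\in A^{R\times R}$ and any $b\in A^R$, there is a least vector $c\in A^R$ such that
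\begin{equation}
b_r\vee\bigvee_{s\in R}(a_{rs}\wedge\nx c_s)\leqslant c_r\qquad\text{for all $r\in R$}.\label{lfp}
\end{equation}
This vector is denoted by $a\U b$. Being a least pre-fixed point, it satisfies (\ref{lfp}) with equalities.

A \emph{valuation} in a temporal algebra $A$ is a mapping $\val{\cdot}\colon\Lb\to A$ that commutes with all connectives. If $A$ is regular, valuations extend to $\Lu$ in the obvious way.

\begin{proposition}\label{algebraic}
$ $
\begin{enumerate}
\item In any temporal algebra, the axioms of $\ITL_\Box$ take the value $1$, and its rules preserve this value. The same holds for $\ITL_{\mathsf U}$ in regular algebras and for the rule $(\omega)$ in standard algebras.
\item If a set of $\Lb$-formulas contains the axioms of $\ITL_\Box$ and is closed under its rules, then its Lindenbaum-Tarski algebra is a temporal algebra. This algebra is standard if the set is closed under $(\omega)$.
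\item The Lindenbaum-Tarski algebra of $\ITL_{\mathsf U}$ is a regular temporal algebra, and the quotient mapping is a valuation of $\Lu$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) For (v), we have $\nx(a\to b)\wedge\nx a=\nx((a\to b)\wedge a)\leqslant\nx b$. For (vi), the element $c=\Box(a\to b)\wedge\Box a$ satisfies $c\leqslant b\wedge\nx c$, whence $c\leqslant\Box b$. For (ix), the element $c=\Box(a\to\nx a)\wedge a$ satisfies $c\leqslant a\wedge\nx c$, whence $c\leqslant\Box a$. The other cases are immediate from the definitions.

(2) Provable equivalence is a congruence by (v), (vi) and the necessitation rules. The schemas (ii)--(iv), (vii) and (viii) show that $\nx$ is a bounded lattice endomorphism and give the first half of (\ref{gfp}). If $a\leqslant d\wedge\nx a$, then $a\leqslant\Box a$ by (ix) and $\Box a\leqslant\Box d$ by (vi), which gives the second half. Closure under $(\omega)$ is a restatement of standardness.

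(3) By (x) and $(\mathsf{ind})$, the classes of the formulas $(\alpha\U\beta)_r$ form the least solution of (\ref{lfp}) for the classes of $\alpha_{rs}$ and $\beta_r$. In particular, they depend only on these classes. The rest is as in (2).
\end{proof}

A \emph{dynamical system} is a pair $(X,S)$, where $X$ is a topological space and $S\colon X\to X$ is continuous. A set $V\subseteq X$ is \emph{invariant} if $S(V)\subseteq V$. The Heyting algebra $\mathcal O(X)$ of open sets becomes a temporal algebra if we put
\[
\nx d:=S^{-1}(d),\qquad\Box d:=\bigcup\{V\in\mathcal O(X)\mid S(V)\subseteq V\subseteq d\}.
\]
This algebra is regular: $x\in(a\U b)_r$ if and only if there are $k\geqslant0$ and $r_0,\dotsc,r_k\in R$ such that
\[
r_0=r,\qquad S^ix\in a_{r_ir_{i+1}}\ \text{ for $i<k$},\qquad S^kx\in b_{r_k}.
\]
A \emph{model} is a dynamical system with a valuation in $\mathcal O(X)$. A formula $\varphi$ is \emph{true at $x$} if $x\in\val\varphi$, \emph{true in the model} if $\val\varphi=X$, and \emph{valid} if it is true in all models. For $\Ld$, this is the semantics of \cite{BDFR,BDFK}. We write $\Delta;\Gamma\vDash\varphi$ if, in each model in which all formulas of $\Delta$ are true, $\varphi$ is true at each point at which all formulas of $\Gamma$ are true.

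A temporal algebra is \emph{complete} if it is complete as a lattice. The next observation is taken from \cite{Sha21,San08}.

\begin{proposition}\label{complete standard}
Complete temporal algebras, in particular the algebras $\mathcal O(X)$, are standard.
\end{proposition}
\begin{proof}
Suppose $a_j\leqslant d\wedge\nx a_{j+1}$ for all $j$, and let $c=\bigvee_j a_j$. Then $a_j\leqslant d\wedge\nx c$ for all $j$. Hence $c\leqslant d\wedge\nx c$ and $a_0\leqslant c\leqslant\Box d$.
\end{proof}

For a temporal algebra $A$, let $X_A$ be the set of its prime filters. We give it the topology whose base consists of the sets $\widehat a=\{x\in X_A\mid a\in x\}$.

\begin{proposition}[M.~Stone \cite{Sto38}]\label{Stone}
The mapping $a\mapsto\widehat a$ is an embedding of Heyting algebras from $A$ into $\mathcal O(X_A)$, and each set $\widehat a$ is compact.
\end{proposition}

We turn $X_A$ into a dynamical system by putting $Sx:=\{a\in A\mid\nx a\in x\}$. Then $\widehat{\nx a}=S^{-1}(\widehat a)$. The embedding need not preserve $\Box$ or $\U$.

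A subset of $X_A$ is \emph{constructible} if it is a finite Boolean combination of sets of the form $\widehat a$.

\begin{lemma}\label{constructible}
$ $
\begin{enumerate}
\item The interior of a constructible set has the form $\widehat c$. The closure of a constructible set is constructible.
\item Suppose $A$ is regular, $a\in A^{R\times R}$, $b\in A^R$, and constructible sets $C_r$ satisfy $\widehat{b_r}\subseteq C_r$ and $\widehat{a_{rs}}\cap S^{-1}(C_s)\subseteq C_r$ for all $r,s\in R$. Then $\widehat{(a\U b)_r}\subseteq C_r$ for all $r\in R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A constructible set is a finite intersection of sets $(X_A\setminus\widehat{a_i})\cup\widehat{b_i}$. By Proposition \ref{Stone}, its interior is $\widehat c$ for $c=\bigwedge_i(a_i\to b_i)$. The second assertion follows by taking complements.

(2) Let $\widehat{c_r}$ be the interior of $C_r$. The left-hand side of (\ref{lfp}) corresponds to an open subset of $C_r$, so (\ref{lfp}) holds. Hence $(a\U b)_r\leqslant c_r$.
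\end{proof}

\section{Labelled graphs and topological completeness}
\label{s4}
In this section we prove that $\ITL_\Box$ and $\ITL_{\mathsf U}$ derive all valid formulas of their languages. First we build models from finite labelled graphs. Then we extract such graphs from algebras.

A set $\Sigma\subset\Lu$ is \emph{adequate} if it is finite, is closed under subformulas and, together with $(\alpha\U\beta)_r$, contains all $(\alpha\U\beta)_s$. Every finite set of formulas is included in an adequate one.

Let $\Sigma$ be adequate. Consider a finite set $W$ with a preorder $\peq$, a binary relation $\edge$ and a labelling $\ell\colon W\to\mathcal P(\Sigma)$. A \emph{path} is an infinite sequence $\mathbf w=(w_0,w_1,\dotsc)$ with $w_i\edge w_{i+1}$ for all $i$. \emph{Finite paths} are defined similarly. We write $\mathbf w\peq\mathbf v$ if $w_i\peq v_i$ for all $i$. A finite path $w_0,\dotsc,w_k$ \emph{fulfils} $(\alpha\U\beta)_r$ if there are indices $r_0,\dotsc,r_k$ such that
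\[
r_0=r,\qquad\alpha_{r_ir_{i+1}}\in\ell(w_i)\ \text{ for $i<k$},\qquad\beta_{r_k}\in\ell(w_k).
\]
A path $\mathbf w$ is \emph{fair} if, for every $i$, each eventuality from $\ell(w_i)$ is fulfilled by $w_i,\dotsc,w_k$ for some $k\geqslant i$. If $\Sigma\subset\Lb$, then all paths are fair.

For $\varphi\in\Sigma$, a set $Z\subseteq W$ is \emph{$\varphi$-saturated} if
\begin{itemize}
\item[(a)] $w\in Z$ whenever $\varphi\notin\ell(w)$;
\item[(b)] $w\in Z$ whenever $w\edge v$ and $v\in Z$;
\item[(c)] $w_0\in Z$ whenever $\mathbf w$ is a fair path and $\mathbf w\peq\mathbf v$ for some path $\mathbf v$ lying in $Z$.
\end{itemize}
The path $\mathbf v$ in (c) need not be fair.

The structure $(W,\peq,\edge,\ell)$ is a \emph{$\Sigma$-graph} if the following conditions hold, where all displayed formulas range over $\Sigma$.
\begin{itemize}
\item[(G1)] No label contains $\bot$. A label contains $\varphi\wedge\psi$ iff it contains both $\varphi$ and $\psi$, and it contains $\varphi\vee\psi$ iff it contains one of them. A label that contains $\varphi\to\psi$ and $\varphi$ contains $\psi$. If $w\peq v$, then $\ell(w)\subseteq\ell(v)$.
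\item[(G2)] If $w\edge v$, then
\begin{align*}
\nx\varphi\in\ell(w)&\Longleftrightarrow\varphi\in\ell(v),\\
\Box\varphi\in\ell(w)&\Longleftrightarrow\varphi\in\ell(w)\text{ and }\Box\varphi\in\ell(v),\\
(\alpha\U\beta)_r\in\ell(w)&\Longleftrightarrow\beta_r\in\ell(w)\text{ or }\\
&\qquad\quad\exists s\;\big(\alpha_{rs}\in\ell(w)\text{ and }(\alpha\U\beta)_s\in\ell(v)\big).
\end{align*}
\item[(G3)] If $\mathbf w$ is a path and $(\varphi\to\psi)\notin\ell(w_0)$, then there is a path $\mathbf v$ such that $\mathbf w\peq\mathbf v$, $\varphi\in\ell(v_0)$ and $\psi\notin\ell(v_0)$.
\item[(G4)] Every vertex begins a fair path.
\item[(G5)] If $\Box\varphi\notin\ell(w)$, then $w$ belongs to every $\varphi$-saturated set.
\end{itemize}

\begin{proposition}\label{truth}
For any $\Sigma$-graph, there is a model on the set of its fair paths in which a formula $\chi\in\Sigma$ is true at $\mathbf w$ if and only if $\chi\in\ell(w_0)$.
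\end{proposition}
\begin{proof}
Let $Y$ be the set of fair paths. We give $W$ the topology of $\peq$-upward closed sets and regard $Y$ as a subspace of $W^{\mathbb N}$. The sets
\[
B_k(\mathbf w):=\{\mathbf v\in Y\mid w_i\peq v_i\text{ for all }i\leqslant k\}
\]
form a base of neighbourhoods of $\mathbf w$. The shift $\sigma\colon(w_0,w_1,\dotsc)\mapsto(w_1,w_2,\dotsc)$ is a continuous self-map of $Y$. We put $\val p:=\{\mathbf w\in Y\mid p\in\ell(w_0)\}$, which is open by (G1).

By (G2), a path with a fair tail is fair. Together with (G4), this shows that every finite path extends to a fair one.

We argue by induction on $\chi$. The cases of variables, $\bot$, $\wedge$, $\vee$ and $\nx$ are immediate. An eventuality is true at $\mathbf w$ iff an initial segment of $\mathbf w$ fulfils it. The latter implies that it belongs to $\ell(w_0)$ by (G2), and the converse holds by fairness.

Let $\chi=(\varphi\to\psi)$. If $\chi\in\ell(w_0)$, then $B_0(\mathbf w)\cap\val\varphi\subseteq\val\psi$ by (G1), so $\chi$ is true at $\mathbf w$. Otherwise, take $\mathbf v$ from (G3). For every $k$, a fair extension of $v_0,\dotsc,v_k$ lies in $B_k(\mathbf w)$ and in $\val\varphi\setminus\val\psi$. Hence $\chi$ is not true at $\mathbf w$.

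Let $\chi=\Box\varphi$. By (G1) and (G2), the set $\{\mathbf w\in Y\mid\Box\varphi\in\ell(w_0)\}$ is an open invariant subset of $\val\varphi$. Therefore it is included in $\val{\Box\varphi}$.

For the converse, put $F:=Y\setminus\val{\Box\varphi}$ and $Z:=\{w_0\mid\mathbf w\in F\}$. The set $F$ is closed, it includes $Y\setminus\val\varphi$, and it contains every path that has a tail in $F$. We claim that
\begin{equation}
\text{if $\mathbf w\in Y$ and $\mathbf w\peq\mathbf v$ for a path $\mathbf v$ lying in $Z$, then $\mathbf w\in F$.}\label{limit}
\end{equation}
Indeed, given $k$, take a path from $F$ that begins with $v_k$ and prefix it with $v_0,\dotsc,v_{k-1}$. The result lies in $F\cap B_k(\mathbf w)$. Since $F$ is closed, $\mathbf w\in F$.

The set $Z$ is $\varphi$-saturated: (a) follows from (G4) and the induction hypothesis, (b) follows by prefixing a vertex to a path from $F$, and (c) follows from (\ref{limit}). Now suppose $\mathbf w\in Y$ and $\Box\varphi\notin\ell(w_0)$. If $\varphi\notin\ell(w_i)$ for some $i$, then $\sigma^i\mathbf w\in F$ and so $\mathbf w\in F$. Otherwise, $\Box\varphi\notin\ell(w_i)$ for all $i$ by (G2). Then $\mathbf w$ lies in $Z$ by (G5), and (\ref{limit}) with $\mathbf v=\mathbf w$ gives $\mathbf w\in F$.
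\end{proof}

Now we fix a temporal algebra $A$, a valuation $\val\cdot$ in $A$ and an adequate set $\Sigma$. We assume that \emph{$\Sigma\subset\Lb$ or $A$ is regular}. Until the end of the proof of Lemma \ref{G5regular}, we write $X$ for $X_A$ and identify $a\in A$ with $\widehat a$. The symbols $\Box$ and $\U$ refer to the operations of $A$.

For $x\in X$, let $\ell(x):=\{\varphi\in\Sigma\mid x\in\val\varphi\}$. We define the \emph{type} $t(x)$ by recursion on the size of $\Sigma\setminus\ell(x)$. Writing $X_u$ for the set of points of type $u$ and $\Cl$ for closure, we put
\[
t(x):=(\ell(x),\up(x)),\qquad\up(x):=\{t(y)\mid\ell(x)\subsetneq\ell(y)\text{ and }x\in\Cl X_{t(y)}\}.
\]
The recursion is legitimate because all points of one type have the same label. By induction on the same parameter and Lemma \ref{constructible}(1), there are finitely many types, and all sets $X_u$ are constructible. Let $W$ be the set of types. We denote the components of $w\in W$ by $\ell(w)$ and $\up(w)$. Note that $X_w\subseteq\Cl X_u$ for $u\in\up(w)$.

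Let $\peq$ be the least preorder on $W$ such that $w\peq u$ whenever $X_w\cap\Cl X_u\neq\emptyset$. We put
\[
O_w:=\{x\in X\mid w\peq t(x)\}=X\setminus\bigcup\{\Cl X_u\mid u\in W,\ w\not\peq u\}.
\]
The equality holds since $x\in\Cl X_{t(x)}$, and since $x\in\Cl X_u$ implies $t(x)\peq u$. Thus $O_w$ is open and constructible, so $O_w\in A$. Finally, we put
\[
w\edge v\;:\Longleftrightarrow\;\text{there is $x\in X_w$ with $\ell(Sx)=\ell(v)$ and $\up(Sx)\subseteq\up(v)$.}
\]
In particular, $t(x)\edge t(Sx)$ for all $x\in X$. The next four lemmas show that $(W,\peq,\edge,\ell)$ is a $\Sigma$-graph.

\begin{lemma}\label{G123}
The conditions \textup{(G1)}, \textup{(G2)} and \textup{(G3)} hold.
\end{lemma}
\begin{proof}
The sets $\val\varphi$ are open, so $x\in\Cl X_u$ implies $\ell(x)\subseteq\ell(u)$. This gives the last part of (G1). The other parts hold since points of $X$ are prime filters. The condition (G2) follows from the definition of $S$ and the fixed-point equations for $\Box$ and $\U$.

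For (G3), write $w\trianglelefteq u$ if $u=w$ or $u\in\up(w)$. This implies $w\peq u$. We claim that
\begin{equation}
\text{if $w\edge w'$ and $w\trianglelefteq u$, then $u\edge u'$ and $w'\trianglelefteq u'$ for some $u'$.}\label{confluence}
\end{equation}
If $u=w$, take $u'=w'$. Let $u\in\up(w)$, and let $x\in X_w$ witness $w\edge w'$. Since $x\in\Cl X_u$ and $W$ is finite, there is a type $z$ such that $x\in\Cl(X_u\cap S^{-1}(X_z))$. Choose $y\in X_u\cap S^{-1}(X_z)$. By continuity, $Sx\in\Cl X_z$, whence $\ell(Sx)\subseteq\ell(z)$.

If this inclusion is proper, then $z\in\up(Sx)\subseteq\up(w')$, and we take $u'=z$. Otherwise $\ell(Sy)=\ell(z)=\ell(w')$. For each $z'\in\up(z)$, we have $Sx\in\Cl X_z\subseteq\Cl X_{z'}$, and so $z'\in\up(Sx)$. Hence $\up(Sy)\subseteq\up(Sx)\subseteq\up(w')$. Thus $y$ witnesses $u\edge w'$, and we take $u'=w'$. This proves (\ref{confluence}).

Now let $\mathbf w$ be a path, $(\varphi\to\psi)\in\Sigma\setminus\ell(w_0)$ and $x\in X_{w_0}$. By Proposition \ref{Stone}, $x\in\Cl(\val\varphi\setminus\val\psi)$. Hence $x\in\Cl X_u$ for some type $u$ with $\varphi\in\ell(u)$ and $\psi\notin\ell(u)$. If $\ell(u)=\ell(w_0)$, we take $\mathbf v=\mathbf w$. Otherwise $u\in\up(w_0)$, and repeated use of (\ref{confluence}) gives the required path with $v_0=u$.
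\end{proof}

\begin{lemma}\label{fair}
Let $Q$ be a finite set, $\delta\colon Q\times W\to Q$, and let $(Y_q)_{q\in Q}$ be constructible sets such that
\[
x\in Y_q\;\Longrightarrow\;Sx\in Y_{\delta(q,t(x))}.
\]
Then, for any $q_0\in Q$ and $x_0\in Y_{q_0}$, there is a fair path $\mathbf w$ with $w_0=t(x_0)$ such that $Y_{q_i}\neq\emptyset$ for all $i$, where $q_{i+1}=\delta(q_i,w_i)$. In particular, \textup{(G4)} holds.
\end{lemma}
\begin{proof}
Consider the directed graph $H$ whose vertices are the pairs $(w,q)$ with $X_w\cap Y_q\neq\emptyset$. It has an edge from $(w,q)$ to $(w',q')$ if $w\edge w'$ and $q'=\delta(q,w)$. For $x\in Y_q$, there is an edge from $(t(x),q)$ to $(t(Sx),\delta(q,t(x)))$. So every vertex has a successor. We apply the terms `fulfils' and `fair' to paths of $H$ by looking at first components.

Fix a vector $\alpha\U\beta$ with components in $\Sigma$. Call a vertex \emph{$r$-good} if it begins a finite path of $H$ that fulfils $(\alpha\U\beta)_r$. The sets
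\[
C_r:=X\setminus\bigcup\{X_w\cap Y_q\mid\text{$(w,q)$ is a vertex that is not $r$-good}\}
\]
are constructible. Paths with one vertex show that $\val{\beta_r}\subseteq C_r$. If $x\in\val{\alpha_{rs}}$, $Sx\in C_s$ and $x\in Y_q$, then $(t(Sx),\delta(q,t(x)))$ is $s$-good, and so $(t(x),q)$ is $r$-good. Hence $\val{\alpha_{rs}}\cap S^{-1}(C_s)\subseteq C_r$. By Lemma \ref{constructible}(2), $\val{(\alpha\U\beta)_r}\subseteq C_r$. Consequently every vertex $(w,q)$ with $(\alpha\U\beta)_r\in\ell(w)$ is $r$-good.

Suppose a finite path of $H$ has first components $w_0,\dotsc,w_k$, and $(\alpha\U\beta)_r\in\ell(w_i)$ for some $i\leqslant k$. We apply (G2) along $w_i,\dotsc,w_k$. Either an initial segment of this sequence fulfils the eventuality, or there are indices $r_i=r,r_{i+1},\dotsc,r_k$ such that $\alpha_{r_jr_{j+1}}\in\ell(w_j)$ for $i\leqslant j<k$ and $(\alpha\U\beta)_{r_k}\in\ell(w_k)$. In the second case, the last vertex is $r_k$-good, so the path can be extended to fulfil the eventuality from position $i$.

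Starting from $(t(x_0),q_0)$, we treat in this way the finitely many eventualities at position $0$, then those at position $1$, and so on, adding one more edge after each position. The resulting infinite path of $H$ is fair. For (G4), take $Q=\{q\}$ and $Y_q=X$.
\end{proof}

It remains to check (G5). Fix $\Box\varphi\in\Sigma$ and a $\varphi$-saturated set $Z$, and put
\[
d:=\val\varphi,\qquad N:=\{x\in X\mid t(x)\notin Z\}.
\]
We have to show that $N\subseteq\Box d$. From (a), (G1) and (b), we obtain
\begin{equation}
O_w\subseteq d\ \text{ for $w\notin Z$},\qquad S(N)\subseteq N.\label{N}
\end{equation}
Thus $N$ is an invariant subset of $d$. However, it need not be open, so (\ref{gfp}) cannot be applied to it. In each of the next two lemmas, we find an invariant element of $A$ between $N$ and $d$.

\begin{lemma}\label{G5box}
If $\Sigma\subset\Lb$, then $N\subseteq\Box d$.
\end{lemma}
\begin{proof}
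Consider the finite set $P:=\{(w,v)\in W\times W\mid w\notin Z,\ v\in Z,\ w\peq v\}$ with the relation
\[
(w,v)\succ(w',v')\;:\Longleftrightarrow\;w\edge w'\text{ and }v\edge v'.
\]
All paths are fair, so an infinite descending sequence in $P$ would contradict (c). In other words, every element of $P$ is accessible. Hence $P$ has no cycles, and no descending sequence makes $m:=|P|+1$ steps.

We define the following element of $A$:
\[
a:=\bigvee\Big\{\bigwedge_{i\leqslant m}\nx^iO_{w_i}\;\Big|\;w_0,\dotsc,w_m\text{ is a finite path in }W\setminus Z\Big\}.
\]
For $x\in N$, the sequence $t(x),t(Sx),\dotsc,t(S^mx)$ is such a path. Hence $N\subseteq a$. By (\ref{N}), $a\leqslant\nx^id$ for $i\leqslant m$.

Let $y\in a$, as witnessed by $w_0,\dotsc,w_m$. If $t(S^my)\in Z$, then $t(S^iy)\in Z$ for all $i\leqslant m$ by (b). In this case, the pairs $(w_i,t(S^iy))$ form a descending sequence in $P$ with $m$ steps, which is impossible. Therefore $S^my\in N\subseteq a$. We have shown that $a\leqslant\nx^ma$.

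Put $a_0:=a$ and $a_{j+1}:=d\wedge\nx a_j$. Then
\[
a_0\leqslant\bigwedge_{i<m}\nx^id\wedge\nx^ma=a_m.
\]
So $a_m,\dotsc,a_1,a_m,\dotsc,a_1,\dotsc$ is a sequence as in the definition of standard algebras. Since it is periodic, its join $c:=a_1\vee\dotsb\vee a_m$ exists in $A$. We have
\[
c=d\wedge\nx(a_0\vee\dotsb\vee a_{m-1})\leqslant d\wedge\nx c.
\]
By (\ref{gfp}), we conclude that $N\subseteq a\leqslant c\leqslant\Box d$.
\end{proof}

In the presence of eventualities, the graph $P$ may have cycles. We then replace the finite join $a$ with an element defined by an automaton.

\begin{lemma}\label{G5regular}
If $A$ is regular, then $N\subseteq\Box d$.
\end{lemma}
\begin{proof}
If $Z=\emptyset$, then $d=1$ by (a), and $\Box d=1$. Assume $Z\neq\emptyset$. Let $Q:=\mathcal P(Z)$ and
\[
\delta(q,w):=\{v'\in Z\mid w\peq v\text{ and }v\edge v'\text{ for some }v\in q\}.
\]
Let $(e_q)_{q\in Q}$ be the vector $a\U b$, where $b_\emptyset:=1$, $b_q:=0$ for $q\neq\emptyset$, and $a_{qq'}:=\bigvee\{O_w\mid w\notin Z,\ \delta(q,w)=q'\}$. Then
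\begin{equation}
e_\emptyset=1,\qquad e_q=\bigvee_{w\notin Z}(O_w\wedge\nx e_{\delta(q,w)})\quad\text{for $q\neq\emptyset$}.\label{e}
\end{equation}

First, we prove that $N\subseteq e_Z$. Put $Y_q:=N\setminus e_q$. If $x\in Y_q$, then $q\neq\emptyset$, $t(x)\notin Z$ and $x\in O_{t(x)}$. Hence $Sx\in Y_{\delta(q,t(x))}$ by (\ref{N}) and (\ref{e}). Suppose $Y_Z\neq\emptyset$. Since $Y_\emptyset=\emptyset$, Lemma \ref{fair} gives a fair path $\mathbf w$ with $w_0\notin Z$ for which all the sets $q_0=Z$, $q_{i+1}=\delta(q_i,w_i)$ are non-empty. By the definition of $\delta$, for every $k$ there is a finite path $v_0,\dotsc,v_k$ in $Z$ with $w_i\peq v_i$ for $i<k$. By K\"onig's lemma, there is a path $\mathbf v$ in $Z$ with $\mathbf w\peq\mathbf v$. This contradicts (c).

Now let $c:=d\U e_Z$, with the ordinary `until'. Then $c=e_Z\vee(d\wedge\nx c)$ and $N\subseteq c$. Consider the constructible sets
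\[
C_q:=c\cup\{x\in X\mid t(x)\in Z\setminus q\}.
\]
We claim that, for $q\in Q$ and $w\notin Z$,
\begin{equation}
\text{if $y\in O_w$, $Sy\in C_{\delta(q,w)}$ and $t(y)\notin Z\setminus q$, then $y\in d\wedge\nx c$.}\label{step}
\end{equation}
Indeed, $y\in d$ by (\ref{N}). If $Sy\in N$, then $Sy\in c$. Otherwise $t(Sy)\in Z$, so $t(y)\in Z$ by (b), and hence $t(y)\in q$. Since $w\peq t(y)$ and $t(y)\edge t(Sy)$, we get $t(Sy)\in\delta(q,w)$. Now $Sy\in C_{\delta(q,w)}$ implies $Sy\in c$. This proves (\ref{step}).

From (\ref{step}) and $d\wedge\nx c\leqslant c$, we obtain $O_w\cap S^{-1}(C_{\delta(q,w)})\subseteq C_q$ for $w\notin Z$. Also, $C_\emptyset=X$ because $N\subseteq c$. By Lemma \ref{constructible}(2), $e_q\subseteq C_q$ for all $q\in Q$.

Finally, let $y\in e_Z$. By (\ref{e}), there is $w\notin Z$ with $y\in O_w$ and $Sy\in e_{\delta(Z,w)}\subseteq C_{\delta(Z,w)}$. Applying (\ref{step}) with $q=Z$, we get $y\in d\wedge\nx c$. Thus $c=e_Z\vee(d\wedge\nx c)\leqslant d\wedge\nx c$, and $N\subseteq c\leqslant\Box d$ by (\ref{gfp}).
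\end{proof}

\begin{theorem}[Topological completeness]\label{completeness}
$ $
\begin{enumerate}
\item A formula of $\Lb$ is valid in all dynamical systems if and only if it is provable in $\ITL_\Box$.
\item A formula of $\Lu$, and in particular a formula of $\Ld$, is valid in all dynamical systems if and only if it is provable in $\ITL_{\mathsf U}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Provable formulas are valid by Proposition \ref{algebraic}(1). Suppose $\varphi$ is not provable in the calculus in question. Let $A$ be the Lindenbaum-Tarski algebra of this calculus, with the quotient mapping as the valuation, and let $\Sigma$ be the least adequate set containing $\varphi$. By Proposition \ref{algebraic}, $A$ is a temporal algebra. In case (1) we have $\Sigma\subset\Lb$, and in case (2) the algebra $A$ is regular. By Lemmas \ref{G123}--\ref{G5regular}, the types form a $\Sigma$-graph.

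Since $\val\varphi\neq1$, some prime filter $x$ omits $\val\varphi$, i.e.\ $\varphi\notin\ell(t(x))$. By (G4), the vertex $t(x)$ begins a fair path. The formula $\varphi$ is false at this path in the model of Proposition \ref{truth}.
\end{proof}

\section{Completable algebras and the Cantor space}
\label{s5}
In this section we represent standard temporal algebras by dynamical systems and derive strong completeness of $\ITL_\Box$. All formulas here belong to $\Lb$.

\begin{proposition}\label{admissible}
The set of theorems of $\ITL_\Box$ is closed under $(\omega)$. Consequently, $\Gamma\vdash_l\varphi$ if and only if $\emptyset;\Gamma\vdash\varphi$.
\end{proposition}
\begin{proof}
By Propositions \ref{algebraic}(1) and \ref{complete standard}, the rule $(\omega)$ preserves validity. By Theorem \ref{completeness}, validity coincides with provability.
\end{proof}

The next theorem and its corollary are the analogues of \cite[Theorem 2 and Corollary 1]{Sha21}. In place of the ordinal ranks used there, we argue with an ideal, much as Santocanale does with filters in \cite{San08}.

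\begin{theorem}[Representation of temporal algebras]\label{representation}
If $A$ is a standard temporal algebra, then $a\mapsto\widehat a$ is an embedding of temporal algebras from $A$ into $\mathcal O(X_A)$.
\end{theorem}
\begin{proof}
Only preservation of $\Box$ has to be checked. The set $\widehat{\Box d}$ is an open invariant subset of $\widehat d$. Let $V$ be any open invariant subset of $\widehat d$. The set $J:=\{a\in A\mid\widehat a\subseteq V\}$ is an ideal, and $V=\bigcup_{a\in J}\widehat a$. For $a\in J$, we have
\[
\widehat a\subseteq S^{-1}(V)=\bigcup_{b\in J}\widehat{\nx b}.
\]
The union is directed and $\widehat a$ is compact, so $a\leqslant d\wedge\nx b$ for some $b\in J$. Hence each $a_0\in J$ begins a sequence with $a_j\leqslant d\wedge\nx a_{j+1}$ for all $j$. By standardness, $a_0\leqslant\Box d$. Thus $V\subseteq\widehat{\Box d}$.
\end{proof}

\begin{corollary}
The temporal algebras that can be embedded into complete temporal algebras are exactly the standard ones.
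\end{corollary}
\begin{proof}
One direction is Theorem \ref{representation}. The other follows from Proposition \ref{complete standard}, because standardness passes to subalgebras.
\end{proof}

The space $X_A$ is usually not Hausdorff. For countable algebras, it can be replaced with the Cantor space $2^{\mathbb N}$.

\begin{proposition}\label{Cantor}
Let $A$ be a countable temporal algebra with $0\neq1$. There are a continuous mapping $T\colon2^{\mathbb N}\to2^{\mathbb N}$ and a continuous open surjection $f\colon2^{\mathbb N}\to X_A$ such that $f\circ T=S\circ f$. The mapping $f^{-1}\colon\mathcal O(X_A)\to\mathcal O(2^{\mathbb N})$ is an embedding of temporal algebras.
\end{proposition}
\begin{proof}
Finitely generated distributive lattices are finite. Hence $A$ is the union of a chain $A_0\subseteq A_1\subseteq\dotsb$ of finite bounded sublattices such that $\nx a\in A_{n+1}$ for $a\in A_n$. Let $K$ be the set of all sequences $u=(u_n)_{n\in\mathbb N}$, where $u_n$ is a prime filter of $A_n$ and $u_n\subseteq u_{n+1}$. We do not require that $u_n=u_{n+1}\cap A_n$. The set $K$ is a closed subspace of a countable product of finite discrete spaces. Put
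\[
f(u):=\bigcup_nu_n,\qquad(Tu)_n:=\{a\in A_n\mid\nx a\in u_{n+1}\}.
\]
Then $f(u)$ is a prime filter of $A$, $T$ is a continuous self-map of $K$, and $f(Tu)=Sf(u)$.

The mapping $f$ is continuous since $f^{-1}(\widehat a)=\bigcup_n\{u\in K\mid a\in u_n\}$. It is surjective since it sends $(x\cap A_n)_{n\in\mathbb N}$ to $x$. To see that it is open, consider the basic open set of all sequences with a given beginning $u_0,\dotsc,u_n$, and let $a=\bigwedge u_n$. The image of this set is included in $\widehat a$. Conversely, any $x\in\widehat a$ is the image of
\[
(u_0,\dotsc,u_n,\;x\cap A_{n+1},\;x\cap A_{n+2},\dotsc).
\]

We now replace $K$ with $K\times2^{\mathbb N}$, let $T$ act identically on the second factor, and compose $f$ with the projection. The new space is non-empty, compact, metrizable and zero-dimensional, and it has no isolated points. By Brouwer's theorem, it is homeomorphic to $2^{\mathbb N}$.

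Since $f$ is a continuous open surjection, $f^{-1}$ commutes with taking interiors and is an embedding of Heyting algebras. It commutes with $\nx$ since $f\circ T=S\circ f$. For $d\in\mathcal O(X_A)$, the set $f^{-1}(\Box d)$ is an open invariant subset of $f^{-1}(d)$. If $V$ is any such subset, then $f(V)$ is an open invariant subset of $d$, and so $V\subseteq f^{-1}(\Box d)$. Thus $f^{-1}$ commutes with $\Box$.
\end{proof}

\begin{theorem}[Strong completeness]\label{strong}
For all $\Delta,\Gamma\subseteq\Lb$ and $\varphi\in\Lb$,
\[
\Delta;\Gamma\vdash\varphi\Longleftrightarrow\Delta;\Gamma\vDash\varphi.
\]
Moreover, if $\Delta\nvdash_g\bot$, then there is a model on the Cantor space in which all formulas of $\Delta$ are true and which, whenever $\Delta;\Gamma\nvdash\varphi$, has a point where all formulas of $\Gamma$ are true and $\varphi$ is false.
\end{theorem}
\begin{proof}
The implication from left to right follows from Propositions \ref{algebraic}(1) and \ref{complete standard}. If $\Delta\vdash_g\bot$, the converse is trivial. So it suffices to prove the second assertion.

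Let $A$ be the Lindenbaum-Tarski algebra of $\{\psi\mid\Delta\vdash_g\psi\}$, and let $[\psi]$ denote the class of $\psi$. By Proposition \ref{algebraic}(2), $A$ is a standard temporal algebra. It is countable, and $0\neq1$ in it. Take $T$ and $f$ from Proposition \ref{Cantor}. By this proposition and Theorem \ref{representation},
\[
\val\psi:=\{u\in2^{\mathbb N}\mid[\psi]\in f(u)\}
\]
is a valuation for the system $(2^{\mathbb N},T)$. All formulas of $\Delta$ are true in this model. If $\Delta;\Gamma\nvdash\varphi$, then the filter generated by $\{[\psi]\mid\psi\in\Gamma\}$ omits $[\varphi]$. It extends to a prime filter $x$ omitting $[\varphi]$. Any point of $f^{-1}(x)$ is as required.
\end{proof}

Taking $\Delta=\emptyset$ and using Proposition \ref{admissible}, we arrive at a statement about the finitary calculus alone.

\begin{corollary}
There is a model on the Cantor space such that, for all $\Gamma$ and $\varphi$, we have $\Gamma\vdash_l\varphi$ if and only if $\varphi$ is true at every point at which all formulas of $\Gamma$ are true. In particular, $\ITL_\Box$ is the $\Lb$-logic of dynamical systems on compact metric spaces.
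\end{corollary}

\begin{remark}
Without temporal connectives, strong completeness for the Cantor space follows from Kremer's theorem \cite{Kre13}. Global consequence does require an infinitary rule: the set $\{p_j\to q\wedge\nx p_{j+1}\mid j\in\mathbb N\}$ globally entails $p_0\to\Box q$, but none of its finite subsets does.
\end{remark}

\section{Finite calculi with `eventually'}
\label{s6}
In this section we explain why the language was enlarged in Theorem \ref{completeness}(2). Classical dynamic topological logic behaves similarly: it has no finite axiomatization \cite{FD14}, but has a natural one in a language with polyadic connectives \cite{FD12}.

By a \emph{finite calculus} we mean a finite set of rules $\psi_1,\dotsc,\psi_m/\psi_0$ in $\Ld$, used together with all their substitution instances in $\Ld$. Axioms are the rules with $m=0$. The calculus is \emph{sound} if the conclusion of each rule is true in every model in which its premises are true. For instance, $\ITL_{\Diamond\Box}$ can be presented as a sound finite calculus.

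For $n\geqslant2$, take variables $p_1,\dotsc,p_{2n-1}$, and let $p_0$ and $p_{2n}$ stand for $\top$ and $\bot$. Put
\begin{gather*}
\eta:=\Diamond p_{2n-1}\wedge\bigwedge_{\substack{0\leqslant i,j<2n\\ \text{$i$ odd, $j$ even}}}(p_i\wedge\nx p_j\to p_{i+1}\vee\nx p_{j+1}),\\
\chi:=p_1\vee p_3\vee\dotsb\vee p_{2n-1},\qquad\theta_n:=\Box\eta\wedge p_{2n-1}\to\Box\chi.
\end{gather*}

\begin{lemma}\label{valid}
The formula $\theta_n$ is valid.
\end{lemma}
\begin{proof}
In a given model, let $V:=\val{\Box\eta}$, and let $E$ be the set of points of $V$ whose whole orbit lies in $\val\chi$. This is an invariant subset of $\val\chi$. Let $h(x)$ be the greatest $i$ with $x\in\val{p_i}$. If $x\in V$ and $h(x)$ is odd, then the implications in $\eta$ force $h(Sx)$ to be odd. Hence $V\cap\val{p_{2n-1}}\subseteq E$.

For $x\in E$, there is $k$ with $S^kx\in\val{p_{2n-1}}$. Then
\[
V\cap\bigcap_{i<k}S^{-i}\val\chi\cap S^{-k}\val{p_{2n-1}}
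\]
is a neighbourhood of $x$ included in $E$. Thus $E$ is open, and $V\cap\val{p_{2n-1}}\subseteq E\subseteq\val{\Box\chi}$.
\end{proof}

\begin{proposition}
No sound finite calculus derives all valid formulas of $\Ld$.
\end{proposition}
\begin{proof}
Given a sound finite calculus, let $\Sigma\subset\Ld$ be an adequate set containing the premises and conclusions of its rules, and let $n>|\Sigma|+1$. By Lemma \ref{valid}, it suffices to show that $\theta_n$ is not derivable.

Call a word over the alphabet $\{0,\dotsc,2n-1\}$ \emph{legal} if no odd letter in it is followed by an even one. Let $M$ be the set of legal infinite words, ordered letter by letter. Let $B$ be the family of upward closed subsets of $M$ in which membership depends only on the first $k$ letters, for some $k$. Any legal finite word can be continued by repeating the greatest letter $2n-1$. It follows that, if two upward closed sets depend only on the first $k$ letters, then so does their Heyting implication. Thus $B$ is a Heyting algebra. We let $\nx b$ be the preimage of $b$ under the shift and put
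\[
\Box b:=\begin{cases}M&\text{if $b=M$,}\\\emptyset&\text{otherwise,}\end{cases}\qquad\qquad
\Diamond b:=\begin{cases}\emptyset&\text{if $b=\emptyset$,}\\M&\text{otherwise.}\end{cases}
\]
Formulas of $\Ld$ can now be evaluated in $B$. Let $\val{p_i}$ be the set of words whose first letter is at least $i$. Then $\val\eta=M$, $\val{p_{2n-1}}\neq\emptyset$ and $\val{\Box\chi}=\emptyset$. Hence $\val{\theta_n}\neq M$.

It remains to show that the rules of the calculus preserve the value $M$ under every valuation in $B$. This also covers their substitution instances. Fix a valuation, and choose $k\geqslant1$ such that the values of all formulas of $\Sigma$ depend only on the first $k$ letters. Let $W$ be the set of legal words of length $k$, ordered letter by letter by $\peq$. Let $\ell(w)$ consist of the formulas of $\Sigma$ whose values contain the legal infinite extensions of $w$. The chain
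\[
\ell(0^k)\subseteq\ell(1^k)\subseteq\dotsb\subseteq\ell((2n-1)^k)
\]
has fewer than $n$ proper inclusions, where $i^k$ denotes the word of $k$ letters $i$. So $\ell(j^k)=\ell((j+1)^k)$ for some even $j$. We put $w\edge v$ if $w$ is the prefix and $v$ is the suffix of a legal word of length $k+1$. We also add the edge $(j+1)^k\edge j^k$.

This graph is strongly connected. From any vertex, we can reach $(j+1)^k$ by appending the odd letter $j+1$, pass to $j^k$, and then append any legal word.

Let us check that it is a $\Sigma$-graph. The condition (G1) is clear. For the ordinary edges, (G2) holds since $\Box b=b\wedge\nx\Box b$ and $\Diamond b=b\vee\nx\Diamond b$ in $B$. The additional edge has the same labels as the loop at $(j+1)^k$.

For (G3), let $\mathbf w$ be a path and $(\varphi\to\psi)\in\Sigma\setminus\ell(w_0)$. There is $v_0$ such that $w_0\peq v_0$, $\varphi\in\ell(v_0)$ and $\psi\notin\ell(v_0)$. Let $g$ be the monotone self-map of $W$ that deletes the first letter and appends $2n-1$, and put $v_{i+1}:=g(v_i)$. Then $\mathbf v$ is a path. Every edge $w\edge w'$ satisfies $w'\peq g(w)$, so $\mathbf w\peq\mathbf v$.

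A path that visits every vertex infinitely often is fair, which gives (G4). If $\Box\varphi\in\Sigma\setminus\ell(w)$, then $\val\varphi\neq M$. In this case, a $\varphi$-saturated set is non-empty by (a) and equals $W$ by (b). This gives (G5).

By Proposition \ref{truth} and (G4), there is a model in which a formula of $\Sigma$ is true exactly when it belongs to all labels, i.e.\ when its value in $B$ is $M$. The rules of the calculus preserve truth in this model. Hence they preserve the value $M$.
\end{proof}

\begin{remark}
The proof of Lemma \ref{G5regular} uses eventualities of unbounded dimension. We do not know whether the restriction of $\ITL_{\mathsf U}$ to the ordinary `until' is complete for its own language.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDF22}
J.~Boudou, M.~Di\'eguez, and D.~Fern\'andez-Duque, \emph{Complete intuitionistic temporal logics for topological dynamics}, Journal of Symbolic Logic \textbf{87} (2022). arXiv:1910.00907.

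\bibitem{BDFK}
J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque, and P.~Kremer, \emph{Exploring the jungle of intuitionistic temporal logics}, Theory and Practice of Logic Programming \textbf{21} (2021). arXiv:1912.12895.

\bibitem{BDFR}
J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque, and F.~Romero, \emph{Axiomatic systems and topological semantics for intuitionistic temporal logic}, Logics in Artificial Intelligence (JELIA 2019), Springer, 2019. Cited from arXiv:1803.05077, where $\ITL_\Box$ and $\ITL_{\Diamond\Box}$ are called $\mathbf{ITL}^0_\Box$ and $\mathbf{ITL}^0$.

\bibitem{FD09}
D.~Fern\'andez-Duque, \emph{Non-deterministic semantics for dynamic topological logic}, Annals of Pure and Applied Logic \textbf{157} (2009), 110--121.

\bibitem{FD12}
D.~Fern\'andez-Duque, \emph{A sound and complete axiomatization for dynamic topological logic}, Journal of Symbolic Logic \textbf{77} (2012), 947--969.

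\bibitem{FD14}
D.~Fern\'andez-Duque, \emph{Non-finite axiomatizability of dynamic topological logic}, ACM Transactions on Computational Logic \textbf{15} (2014), no.~1.

\bibitem{FD18}
D.~Fern\'andez-Duque, \emph{The intuitionistic temporal logic of dynamical systems}, Logical Methods in Computer Science \textbf{14} (2018), no.~3. arXiv:1611.06929.

\bibitem{FMZ24}
D.~Fern\'andez-Duque, B.~McLean, and L.~Zenger, \emph{A sound and complete axiomatisation for intuitionistic linear temporal logic}, Proceedings of the 21st International Conference on Principles of Knowledge Representation and Reasoning (KR 2024), 2024.

\bibitem{Kre13}
P.~Kremer, \emph{Strong completeness of S4 for any dense-in-itself metric space}, Review of Symbolic Logic \textbf{6} (2013), 545--570.

\bibitem{KM05}
P.~Kremer and G.~Mints, \emph{Dynamic topological logic}, Annals of Pure and Applied Logic \textbf{131} (2005), 133--158.

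\bibitem{San08}
L.~Santocanale, \emph{Completions of $\mu$-algebras}, Annals of Pure and Applied Logic \textbf{154} (2008), 27--50. arXiv:math/0508412.

\bibitem{Sha21}
D.~Shamkanov, \emph{On algebraic and topological semantics of the modal logic of common knowledge $\mathsf{S4}^C_I$}, arXiv preprint, November 2021.

\bibitem{Sto38}
M.~H. Stone, \emph{Topological representations of distributive lattices and Brouwerian logics}, \v{C}asopis pro p\v{e}stov\'an\'{\i} matematiky a fysiky \textbf{67} (1938), 1--25.

\bibitem{VW94}
M.~Y. Vardi and P.~Wolper, \emph{Reasoning about infinite computations}, Information and Computation \textbf{115} (1994), 1--37.

\end{thebibliography}

\end{document}
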